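\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathrm c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\inp\langle\rangle
\newcommand{\vA}{\mathcal A}
\newcommand{\vE}{\mathcal E}
\newcommand{\vG}{\mathcal G}
\newcommand{\vH}{\mathcal H}
\newcommand{\vI}{\mathcal I}
\newcommand{\vN}{\mathcal N}
\newcommand{\vT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\avg}{\frac1R\int_R^{2R}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1.}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
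\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\title[Stationary scattering theory on manifolds]
{Stationary scattering theory on manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorems of Ito and Skibsted on
stationary scattering for Schr\"odinger operators on a manifold with an
escape function: the distorted Fourier transforms are unitary, and the
minimal generalized eigenfunctions are classified by their
WKB-asymptotics. The proof starts from the same resolvent bounds as the
original one and rests on a single first order inequality for integration
along rays. It also shows that two of the original hypotheses can be
omitted, in particular the one requiring either faster decay or bounds on
higher angular derivatives.
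\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a connected Riemannian manifold $(M,g)$ consider the Schr\"odinger
operator
\begin{align*}
H=-\tfrac12\Delta+V\quad\text{in }\vH=L^2(M),
\end{align*}
with a bounded real potential and the Dirichlet boundary condition. For
manifolds with an escape function Ito and Skibsted \cite{IS2} constructed
a long-range stationary scattering theory for $H$, building on their
resolvent estimates \cite{IS1} and on the method of J\"ager, Sait\=o and
Constantin \cite{Ja,Sa,Co}. It covers Euclidean and hyperbolic ends and
certain unbounded, non-smooth obstacles. For ends asymptotic to warped
products see also \cite{IL}, and for a later treatment of $\mathbb R^d$
see \cite{IS3}.

The main results of \cite{IS2} are the unitarity of the distorted Fourier
transforms and the description of the minimal generalized eigenfunctions.
We reprove them as Theorems~\ref{thm:unitary} and \ref{thm:eigen},
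together with the construction of the transforms,
Theorem~\ref{thm:limit}, and we do so under fewer hypotheses. As in
\cite{IS2}, the input is the set of resolvent estimates from \cite{IS1},
stated in Theorem~\ref{thm:input}. No result of \cite{IS2} is used. The
two proofs are compared in Subsection~\ref{subsec:compare}. Statements of
\cite{IS1,IS2} are numbered as in the arXiv versions.

\subsection{Setting and results from \cite{IS1}}

\subsubsection{Basic setting}

\begin{cond}\label{cond:r}
There are a function $r\in C^\infty(M)$ with $r(M)=[1,\infty)$ and
constants $c>0$, $r_0\ge2$ such that $\omega=\operatorname{grad}r$ is
forward complete and $|\dd r|\ge c$ wherever $r>r_0/2$.
\end{cond}

We write $S_s=\{r=s\}$, $E_s=\{r>s\}$ and $E=E_{r_0}$. Fix a smooth
non-increasing function $\chi$ on $\mathbb R$ which equals $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$, and put
\begin{align*}
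N&=|\dd r|^2,&
\tilde\eta&=\bigl(1-\chi(2r/r_0)\bigr)N^{-1},&
\ell&=g-\tilde\eta\,\dd r\otimes\dd r,\\
\nabla^r&=\nabla_\omega,&
A&=-\ii\bigl(\nabla^r+\tfrac12\Delta r\bigr),&
\nabla'&=\ell^{\bullet i}\nabla_i.
\end{align*}
On $E$ the tensor $\ell$ is the induced metric of the spheres $S_r$, and
$\nabla'$ is the gradient along them.

\begin{cond}\label{cond:geom}
There are $\sigma',\tau,C>0$ such that on $M$
\begin{align*}
|\nabla N|+|\nabla'\Delta r|\le Cr^{-1-\tau/2},\qquad
|\nabla r|+|\nabla^2r|\le C,
\end{align*}
and such that all vectors $X$ tangent to $S_r$, $r>r_0/2$, satisfy
\begin{align}\label{eq:convex}
r(\nabla^2r)(X,X)\ge\tfrac12\sigma'N|X|^2.
\end{align}
\end{cond}

Let $\vH^1$ be the completion of $C^\infty_\cc(M)$ in the norm
$(\|u\|^2+\|\dd u\|^2)^{1/2}$. It is the form domain of $H$. We write
$R(z)=(H-z)^{-1}$, and $P_H$ for the spectral measure.

\begin{cond}\label{cond:pot}
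The effective potential
$q=V+\frac18\tilde\eta\bigl[(\Delta r)^2+2\nabla^r\Delta r\bigr]$ can be
written as $q_1+q_2$, with $q_1=q_{11}+q_{12}$ and $q_2=q_{21}+q_{22}$.
Here all terms are real and bounded, $q_{11}\in C^2(M)$,
$q_{12},q_{21}\in C^1(M)$, and for some $\rho,\rho',C>0$
\begin{gather*}
\nabla^rq_1\le Cr^{-1-\rho'},\qquad |q_2|\le Cr^{-1-\rho'},\\
|\nabla^rq_{11}|^2+|\nabla'q_{11}|+|\dd\nabla^rq_{11}|+|\dd q_{12}|
+|q_{22}|\le Cr^{-1-\rho/2},\\
|q_{21}|+r|\nabla^rq_{21}|\le Cr^{-\rho},\qquad
q_{21}\nabla^rq_{11}\le Cr^{-1-\rho}.
\end{gather*}
With $\lambda_0=\limsup_{r\to\infty}q_1$ and $\chi_n=\chi(r/2^n)$, an open
set $\vI\subseteq(\lambda_0,\infty)$ is given such that $\chi_nP_H(I)$ is
compact for all $n\ge0$ and all compact intervals $I\subseteq\vI$.
\end{cond}

We fix $\sigma\in(0,\sigma')$ and set
$\beta_c=\frac12\min\{\sigma,\tau,\rho\}$. We use the spaces
\begin{align*}
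\vH_s=r^{-s}\vH,\quad \vH_{1+}=\bigcup_{s>1}\vH_s,\quad
\vN=\{u\,|\,\chi_nu\in\vH^1\text{ for all }n\ge0\}.
\end{align*}
The Besov space $B$ and its dual $B^*$ have the norms
\begin{align*}
\|u\|_B=\sum_{n\ge0}2^{n/2}\|1_{\{2^n\le r<2^{n+1}\}}u\|,\qquad
\|u\|_{B^*}=\sup_{n\ge0}2^{-n/2}\|1_{\{2^n\le r<2^{n+1}\}}u\|.
\end{align*}
The closure $B_0^*$ of $C_\cc^\infty(M)$ in $B^*$ consists of those $u$
for which the sequence under the supremum tends to zero.

\subsubsection{Review of the resolvent estimates}

Choose $r_\lambda\ge r_0$, smooth and decreasing in $\lambda>\lambda_0$,
so that $2(\lambda-q_1)\ge\lambda-\lambda_0$ for $r\ge r_\lambda/2$. With
$\eta_\lambda=1-\chi(2r/r_\lambda)$ let
\begin{align*}
b=\eta_\lambda\sqrt{2N(\lambda-q_1)},\quad \tilde b=\tilde\eta b,\quad
k=\eta_\lambda\frac{\nabla^rq_{11}}{4(\lambda-q_1)},\quad
a_\pm=b\mp\ii k.
\end{align*}
The following is contained in
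\cite[Theorem~1.7 and Corollaries~1.11--1.13]{IS1}.

\begin{thm}\label{thm:input}
Suppose Conditions~\ref{cond:r}--\ref{cond:pot}. The following hold for
$\lambda\in\vI$, all limits and bounds being locally uniform in $\lambda$.
\begin{enumerate}[(1)]
\item\label{it:lap}
For $s>1/2$ the limits $R(\lambda\pm\ii0)$ exist in the norm of
$\mathcal B(\vH_s,\vH_{-s})$. They extend to bounded operators $B\to B^*$
with range in $\vN$.
\item\label{it:rad}
If $0\le\beta<\beta_c$, $r^\beta\psi\in B$ and
$\phi=R(\lambda\pm\ii0)\psi$, then
\begin{align*}
\|r^\beta(A\mp a_\pm)\phi\|_{B^*}+\|1_Er^{\beta-1/2}\nabla'\phi\|
\le C\|r^\beta\psi\|_B.
\end{align*}
\item\label{it:som}
For $\psi\in B$ the function $R(\lambda\pm\ii0)\psi$ is the unique
distributional solution $\phi\in\vN\cap B^*$ of $(H-\lambda)\phi=\psi$
with $(A\mp a_\pm)\phi\in B_0^*$.
\end{enumerate}
\end{thm}

\subsection{Limiting Hilbert space}

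All results of this paper are proved under the next condition. The
extension in it serves only to fix the space of asymptotic profiles and
their phase.

\begin{cond}\label{cond:main}
Conditions~\ref{cond:r}--\ref{cond:pot} hold with $\beta_c>1/2$. The
manifold $M$ is isometrically embedded in a possibly disconnected manifold
$M^{\rm ex}$ of the same dimension, to which $r$ extends so that
Condition~\ref{cond:r} holds and $\omega$ is complete. The function
$\tilde b$ has a real continuous extension to $\vI\times M^{\rm ex}$.
\end{cond}

Extended objects keep their names. Let $S$ be the set of points of
$M^{\rm ex}$ with $r=r_0$ whose forward orbit meets $M$. The flow of
$\tilde\omega=\tilde\eta\omega$ gives spherical coordinates $(r,y)$, which
identify $E$ with an open subset of $(r_0,\infty)\times S$. By forward
completeness its sections $S_r\subseteq S$ increase with $r$, and they
exhaust $S$. On $E$ we have
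\begin{align*}
\tilde\omega=\partial_r,\qquad\nabla^r=N\partial_r,\qquad
|\dd u|^2=N|\partial_ru|^2+|\nabla'u|^2.
\end{align*}
The volume element is $\dd r\,\dd\tilde\vA_r$, where $\dd\tilde\vA_r$ is
$N^{-1/2}$ times the surface measure. We denote the norm and the inner
product of $L^2(S_r,\dd\tilde\vA_r)$ by $\|\cdot\|_r$ and
$\inp{\cdot,\cdot}_r$. The limiting Hilbert space is
\begin{align*}
\vG=L^2(S,\dd\tilde\vA);\qquad\dd\tilde\vA=\dd\tilde\vA_{r_0}.
\end{align*}
For a function $u$ on $M$ we set
\begin{align*}
T_r^\pm u=\exp\biggl(\int_{r_0}^r
\bigl(\mp\ii\tilde b+\tfrac12\dv\tilde\omega\bigr)(t,\cdot)\,\dd t\biggr)
u(r,\cdot)\quad\text{on }S_r,
\end{align*}
and $T^\pm_ru=0$ on $S\setminus S_r$. By Liouville's formula
$\|T_r^\pm u\|_\vG=\|u\|_r$.

\subsection{Main results}

\subsubsection{Distorted Fourier transform}

For $\psi\in B$ and $\lambda\in\vI$ let
\begin{align*}
\xi^\pm(r)=T_r^\pm\sqrt b\,R(\lambda\pm\ii0)\psi,\qquad
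\delta(H-\lambda)=\frac{R(\lambda+\ii0)-R(\lambda-\ii0)}{2\pi\ii}.
\end{align*}
Restrictions to $S_r$ are understood as traces, see Lemma~\ref{lem:amp}.

\begin{thm}\label{thm:limit}
Suppose Condition~\ref{cond:main}. For $\psi\in\vH_{1+}$ and
$\lambda\in\vI$ the limits
\begin{align}\label{eq:F}
F^\pm(\lambda)\psi=\lim_{r\to\infty}\xi^\pm(r)
\end{align}
exist in $\vG$, and
\begin{align}\label{eq:norm}
\|F^\pm(\lambda)\psi\|_\vG^2=2\pi\inp{\psi,\delta(H-\lambda)\psi}.
\end{align}
Hence $F^\pm(\lambda)$ extend to bounded operators $B\to\vG$. For every
$\psi\in B$ the vectors $F^\pm(\lambda)\psi$ depend continuously on
$\lambda$, and locally uniformly in $\lambda$
\begin{align}\label{eq:Favg}
F^\pm(\lambda)\psi=\lim_{R\to\infty}\avg\xi^\pm(r)\,\dd r.
\end{align}
\end{thm}

Let $H_\vI$ be the part of $H$ in $\vH_\vI=P_H(\vI)\vH$, and let
$M_\lambda$ be multiplication by $\lambda$ in
$\widetilde\vH_\vI=L^2(\vI,(2\pi)^{-1}\dd\lambda;\vG)$.

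\begin{thm}\label{thm:unitary}
Suppose Condition~\ref{cond:main}. The maps
$\psi\mapsto F^\pm(\cdot)\psi$ on $B\cap\vH_\vI$ have unique bounded
extensions $F^\pm\colon\vH_\vI\to\widetilde\vH_\vI$. These are unitary,
and $F^\pm H_\vI=M_\lambda F^\pm$.
\end{thm}

\subsubsection{Scattering matrix and generalized eigenfunctions}

The minimal generalized eigenfunctions are the elements of
\begin{align*}
\vE_\lambda=\{\phi\in\vN\cap B^*\,|\,(H-\lambda)\phi=0\}.
\end{align*}
The WKB-waves with profile $\xi\in\vG$ vanish outside $E$, and on $E$ they
are
\begin{align*}
\phi^\pm[\xi](r,y)=\eta_\lambda\bigl[2N(\lambda-q_1)\bigr]^{-1/4}
\exp\biggl(\int_{r_0}^r
\bigl(\pm\ii\tilde b-\tfrac12\dv\tilde\omega\bigr)(t,y)\,\dd t\biggr)\xi(y).
\end{align*}
The maps $\phi^\pm\colon\vG\to B^*$ are bounded.

\begin{thm}\label{thm:eigen}
Suppose Condition~\ref{cond:main}. For $\lambda\in\vI$ there is a unique
unitary operator $S(\lambda)$ on $\vG$ with
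$F^+(\lambda)=S(\lambda)F^-(\lambda)$, and it is strongly continuous in
$\lambda$. Moreover:
\begin{enumerate}[(i)]
\item\label{it:1}
Each of $\phi\in\vE_\lambda$, $\xi_+\in\vG$ and $\xi_-\in\vG$ can be
prescribed arbitrarily, and it then determines the other two uniquely, in
the relation
\begin{align}\label{eq:wkb}
\phi-\phi^+[\xi_+]+\phi^-[\xi_-]\in B_0^*.
\end{align}
\item\label{it:2}
Every such triple satisfies
\begin{align}
\phi&=\ii F^\pm(\lambda)^*\xi_\pm,\qquad\xi_+=S(\lambda)\xi_-,
\label{eq:corr}\\
\xi_\pm&=\frac12\lim_{R\to\infty}\avg
T_r^\pm b^{-1/2}(A\pm b)\phi\,\dd r.\label{eq:corr2}
\end{align}
\item\label{it:3}
The maps $F^\pm(\lambda)^*\colon\vG\to\vE_\lambda\subseteq B^*$ are
topological isomorphisms, and every such triple satisfies
\begin{align}\label{eq:corr3}
2\|\xi_\pm\|_\vG^2=\lim_{R\to\infty}\avg\|\sqrt b\,\phi\|_r^2\,\dd r.
\end{align}
\item\label{it:4}
$F^\pm(\lambda)B=\vG$ and $\delta(H-\lambda)B=\vE_\lambda$.
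\end{enumerate}
\end{thm}

\begin{remarks*}
Theorems~\ref{thm:limit}--\ref{thm:eigen} contain
\cite[Theorems~1.14, 1.17, 1.19 and Proposition~1.15]{IS2}.
Condition~\ref{cond:main} is implied by \cite[Condition~1.13]{IS2}, from
which we have dropped the bound on the angular derivative of the extended
phase. For unitarity and for the eigenfunctions
\cite[Condition~1.16]{IS2} is assumed there in addition. It requires either
$\beta_c>1$, or bounds on $\nabla^3r$ and on second angular derivatives of
$q_1$, $N$, $\nabla^rN$ and $\Delta r$. It is not needed here. On the other
hand, according to \cite[Example~1.18]{IS2} the asymptotics
\eqref{eq:wkb} can fail at $\beta_c=1/2$.

The result on cross-ends transmissions, \cite[Corollary~1.20]{IS2}, is
deduced there from the eigenfunction theorem and the Rellich theorem of
\cite{IS1}. That deduction now applies under Condition~\ref{cond:main}.
\end{remarks*}

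\subsection{Comparison with earlier proofs}\label{subsec:compare}

Let $D=\ii N^{-1}(A-a_+)$. Our one geometric estimate,
Lemma~\ref{lem:energy}, concerns the solution of $Du=f$ along the rays. It
expresses the growth of the spheres, as do
\cite[Lemma~3.5 and Corollary~3.6]{IS2}, but it is a bound from below for a
quadratic form, and in this form it can be used twice.

The first use is for the limit \eqref{eq:F}. In \cite{IS2} one proves in
turn convergence of norms, weak convergence, strong convergence and
continuity in $\lambda$, by differentiating several pairings, some with an
extra oscillating factor. We subtract from the outgoing solution the radial
continuation of its own mean over an annulus, and test the equation once
against the difference. This gives a Cauchy estimate which is uniform in
$\lambda$. The idea of comparing a solution with its own far data is
already in \cite[Lemma~3.9]{IS2}. The quick construction in \cite{IS3}
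relies on stronger radiation condition bounds, which
Theorem~\ref{thm:input} does not supply when $\beta_c\le1$.

The second use is for the density of the range of $F^\pm(\lambda)$. In
\cite{IS2} one applies $H-\lambda$ to a WKB-wave. This needs faster decay or
estimates of the second derivatives of the flow,
\cite[Lemmas~3.10 and 3.13]{IS2}. We solve instead the damped equation
$2(H-\lambda)u+KDu=0$ near infinity, which is coercive for large $K$. The
multiplier is of Morawetz--Ludwig type \cite{ML}, like those behind the
radiation condition bounds in \cite{Sa,IS1}. Moiola and Spence \cite{MS}
used such multipliers to obtain coercive formulations of the Helmholtz
equation. The argument is also modelled on Lions' method \cite{Li} of
testing a parabolic equation with the time derivative.

The rest is standard functional analysis. The factorization in
Lemma~\ref{lem:form} is that of \cite{IS1} and \cite[Lemma~2.3]{IS2}. We
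pass from dense range to unitarity as in \cite{ACH,IS2}. To exhaust
$\vE_\lambda$ we use a duality argument in the manner of Agmon and
H\"ormander \cite{AH}, in place of the commutator expansion in
\cite[Lemma~3.15]{IS2}.

\section{Preliminaries}

From now on Condition~\ref{cond:main} is in force. Inner products are
conjugate linear in the first entry. Fix a compact interval
$I\subseteq\vI$ and numbers
\begin{align*}
\tfrac12<\beta<\min\{\beta_c,1\},\qquad\epsilon=\beta-\tfrac12.
\end{align*}
Thus $2\beta<\min\{\sigma,\rho,1+\beta_c\}$. We work in $\Omega=E_{r_1}$,
where $r_1>\max_{\lambda\in I}r_\lambda$ will be fixed after
\eqref{eq:mu}. There $N$ and $b$ are bounded above and below by positive
constants. All constants are uniform in $\lambda\in I$. Summing over dyadic
annuli we have for $s\ge r_1$
\begin{align}\label{eq:dyadic}
\begin{split}
\|1_{E_s}r^{-\beta}u\|&\le Cs^{-\epsilon}\|u\|_{B^*},\\
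\int_s^\infty\|f\|_r\,\dd r&\le\|1_{E_s}f\|_B
\le Cs^{-\epsilon}\|r^\beta f\|.
\end{split}
\end{align}

\subsection{Decomposition of Hamiltonian}

On $\Omega$ we write $a=a_+$ and
\begin{align*}
D=\ii N^{-1}(A-a)=\partial_r+\theta;\qquad
\theta=N^{-1}\bigl(\tfrac12\Delta r-\ii a\bigr).
\end{align*}
The function $\theta$ is bounded and $C^1$, and $\Im\theta=-b/N$.
Differentiating $b^2=2N(\lambda-q_1)$ we find
\begin{align*}
\nabla^rb+2bk=\tfrac12b\bigl(\partial_rN
-(\lambda-q_1)^{-1}\nabla^rq_{12}\bigr).
\end{align*}
Conditions~\ref{cond:geom} and \ref{cond:pot} therefore give
\begin{align}\label{eq:coeff}
|\nabla^rb+2bk|+k^2+|\nabla^rk|+|\nabla'b|+|\nabla'\theta|
\le Cr^{-1-\beta_c}.
\end{align}

For $u\in\vN$ and for $v\in\vH^1$ vanishing for large $r$ let
\begin{align*}
\fh(v,u)=\inp{\dd v,\dd u}+2\inp{v,(V-\lambda)u}.
\end{align*}
If $(H-\lambda)u=\psi\in\vH$, then $\fh(v,u)=2\inp{v,\psi}$. Let $\vT$ be
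the space of $v\in\vH^1$ that vanish outside some annulus
$\{s\le r\le t\}$ with $s>r_1$. It contains $C^1_\cc(\Omega)$, and each of
its elements is an $\vH^1$-limit of functions in $C_\cc^\infty(\Omega)$
supported in a fixed annulus.

\begin{lemma}\label{lem:form}
There is a function $Q=O(r^{-2\beta})$ such that for $v\in\vT$ and
$u\in\vN$
\begin{align}\label{eq:form}
\fh(v,u)=\inp{NDv,Du}-2\ii\inp{bv,Du}+\inp{\nabla'v,\nabla'u}+\inp{v,Qu}.
\end{align}
\end{lemma}

\begin{proof}
We may take $v\in C_\cc^\infty(\Omega)$ and $u$ smooth. Since
$\bar\theta=\theta+2\ii b/N$,
\begin{align*}
N\overline{Dv}\,Du-2\ii b\bar v\,Du=N(D\bar v)(Du)
=N\partial_r\bar v\,\partial_ru+\theta\nabla^r(\bar vu)+N\theta^2\bar vu.
\end{align*}
Integrating the middle term on the right by parts we obtain
\eqref{eq:form} with
\begin{align*}
Q&=2(V-\lambda)+\nabla^r\theta+\theta\Delta r-N\theta^2\\
&=2(q-\lambda)-\theta\partial_rN+N^{-1}(a^2-\ii\nabla^ra)\\
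&=2q_2-\theta\partial_rN
-N^{-1}\bigl(k^2+\nabla^rk+\ii(\nabla^rb+2bk)\bigr).
\end{align*}
By \eqref{eq:coeff} this is $O(r^{-\rho}+r^{-1-\beta_c})$.
\end{proof}

\subsection{Integration along rays}

We correct $T_r^+\sqrt b$ by a factor tending to $1$, so that it turns $D$
exactly into $\dd/\dd r$. Define real continuous functions on $\Omega$ by
\begin{align}\label{eq:mu}
\mu=\frac{\nabla^rb+2bk}{Nb}-\frac{\partial_rN}N,\qquad
m(r,y)=\exp\Bigl(-\int_r^\infty\mu(t,y)\,\dd t\Bigr).
\end{align}
Then $\mu=O(r^{-1-\beta_c})$ and $m=1+O(r^{-\beta_c})$. We put
$\kappa=(\sigma-2\beta)/3$ and fix $r_1$ so large that
$|\mu|\le\kappa/r$ on $\Omega$. The \emph{amplitude} of a function $u$ is
\begin{align*}
[u](r)=T_r^+\sqrt{b/m}\,u\in\vG;\qquad r>r_1.
\end{align*}
We have $\inp{bv,u}_r=\inp{m[v],[u]}_\vG$. In particular $\|[u](r)\|_\vG$
is comparable to $\|u\|_r$.

\begin{lemma}\label{lem:amp}
Every $u\in\vN$ has a trace on each $S_r$, $r>r_1$. The functions $[u]$ and
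$\|\sqrt b\,u\|_r^2$ are locally absolutely continuous in $r$, and
\begin{align}\label{eq:amp}
[u]'=[Du],\qquad
\frac{\dd}{\dd r}\|\sqrt b\,u\|_r^2=2\Re\inp{bu,Du}_r+\inp{b\mu u,u}_r.
\end{align}
\end{lemma}

\begin{proof}
On $\Omega$ we have $[u]=wu$ with a continuous, nowhere vanishing function
$w$. As $\dv\tilde\omega=(\Delta r-\partial_rN)/N$,
\begin{align*}
w^{-1}\partial_rw=-\ii b/N+\tfrac12\dv\tilde\omega
+\tfrac12\partial_r\ln b-\tfrac12\mu=\theta.
\end{align*}
Together with $\partial_rm=\mu m$ this gives \eqref{eq:amp} for
$u\in C_\cc^\infty(M)$. Thus $u\mapsto[u]$ is bounded from $\vH^1$ to the
Sobolev space $H^1((r_1,\infty);\vG)$, in which evaluation at a point is
continuous. The assertions follow by approximating $\chi_nu$.
\end{proof}

For $f\in B$ vanishing outside $\Omega$ let $Gf$ be the function which
vanishes outside $\Omega$ and has the amplitude
\begin{align*}
[Gf](r)=\int_{r_1}^r[f](t)\,\dd t.
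\end{align*}
This makes sense because $S_t\subseteq S_r$ for $t\le r$. By
\eqref{eq:dyadic}
\begin{align}\label{eq:Gbound}
\sup_{r>r_1}\|Gf\|_r+\|Gf\|_{B^*}\le C\|f\|_B.
\end{align}

\begin{lemma}\label{lem:energy}
For $f\in\vT$ we have $Gf\in\vN$ and $DGf=f$. With $c,C>0$ independent of
$f$,
\begin{align}\label{eq:energy}
c\|r^\epsilon\nabla'Gf\|^2
\le\Re\inp{r^{2\beta}b\nabla'f,\nabla'Gf}+C\|f\|_B^2,
\end{align}
and consequently
\begin{align}\label{eq:energy2}
\|r^\epsilon\nabla'Gf\|\le C\|r^{1+\epsilon}\nabla'f\|+C\|f\|_B.
\end{align}
\end{lemma}

\begin{proof}
First let $f\in C_\cc^1(\Omega)$. Then $u=Gf$ is given by
\begin{align*}
u(r,y)=\int_{r_1}^r\exp\Bigl(-\int_t^r\theta(t',y)\,\dd t'\Bigr)
f(t,y)\,\dd t,
\end{align*}
the integrand being zero for $(t,y)\notin\supp f$. So $u$ is $C^1$ and
$Du=f$. Its support lies in the forward flow-out of $\supp f$, which meets
each $\{r\le R\}$ in a compact subset of $\Omega$. Hence $u\in\vN$. Since
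$\partial_ru=f-\theta u$ is $C^1$, the angular derivatives satisfy
\begin{align*}
\partial_r(w\partial_iu)=w(\partial_if-u\partial_i\theta).
\end{align*}
The Lie derivative of $g$ along $\tilde\omega=N^{-1}\omega$ has the angular
components $\partial_r\ell_{ij}=2N^{-1}(\nabla^2r)_{ij}$. So
\eqref{eq:convex} gives $\partial_r\ell^{ij}\le-\sigma r^{-1}\ell^{ij}$ as
quadratic forms. We now differentiate
\begin{align*}
e(r)=\|\sqrt b\,\nabla'u\|_r^2
=\int_{S_r}m\,\ell^{ij}\,\overline{w\partial_iu}\;w\partial_ju\,
\dd\tilde\vA.
\end{align*}
Using $|\mu|\le\kappa/r$, \eqref{eq:coeff} and \eqref{eq:Gbound} we get
\begin{align*}
e'\le-(\sigma-\kappa)r^{-1}e+2\Re\inp{b\nabla'f,\nabla'u}_r
+Cr^{-1-\beta_c}\|f\|_B\,e^{1/2}.
\end{align*}
The last term is at most $\kappa r^{-1}e+Cr^{-1-2\beta_c}\|f\|_B^2$.
Therefore
\begin{align*}
(r^{2\beta}e)'+\kappa r^{2\epsilon}e
\le2r^{2\beta}\Re\inp{b\nabla'f,\nabla'u}_r
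+Cr^{-1-2(\beta_c-\beta)}\|f\|_B^2.
\end{align*}
Since $e\ge0$, and $e=0$ near $r_1$, integration gives \eqref{eq:energy}.
The Cauchy--Schwarz inequality then gives \eqref{eq:energy2}.

By \eqref{eq:Gbound}, \eqref{eq:energy2} and $\partial_rGf=f-\theta Gf$,
each $\chi_nG$ is continuous in the $\vH^1$-norm on functions supported in
a fixed annulus. So all assertions extend to $f\in\vT$.
\end{proof}

\section{Distorted Fourier transform and stationary scattering theory}

Since $H$ commutes with complex conjugation, the function $\xi^-$ belonging
to $\psi$ is the conjugate of the function $\xi^+$ belonging to $\bar\psi$.
In Subsections~\ref{subsec:limit}--\ref{subsec:unitary} it is therefore
enough to treat the upper sign. We shall often use the bound
\begin{align}\label{eq:avg}
\Bigl\|\avg T_r^\pm u\,\dd r\Bigr\|_\vG^2\le\avg\|u\|_r^2\,\dd r
\le C\|u\|_{B^*}^2.
\end{align}
Its middle term tends to zero as $R\to\infty$ if $u\in B_0^*$.

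\subsection{Proof of Theorem~\ref{thm:limit}}\label{subsec:limit}

Let $\psi\in\vH_{1+}$ and $\phi=R(\lambda+\ii0)\psi$. Take $\beta$ so close
to $1/2$ that $r^\beta\psi\in B$, and normalize $\|r^\beta\psi\|_B\le1$.
By Theorem~\ref{thm:input} and \eqref{eq:dyadic}
\begin{align}\label{eq:apriori}
\|\phi\|_{B^*}+\|1_\Omega r^\epsilon\nabla'\phi\|\le C,\qquad
\|1_{E_s}D\phi\|\le Cs^{-\epsilon}\quad\text{for }s\ge r_1.
\end{align}

\step{I} We prove that the limit \eqref{eq:F} exists. For $s>r_1$ put
\begin{align*}
\zeta=1-\chi(r/s),\qquad u=\zeta\phi-G(\zeta'\phi).
\end{align*}
Here $\zeta'\phi\in\vT$, $|\zeta'|\le C/r$ and $\|\zeta'\phi\|_B\le C$. By
Lemma~\ref{lem:energy}, \eqref{eq:Gbound} and \eqref{eq:apriori} the
function $u$ belongs to $\vN$, vanishes for $r\le s$, and satisfies
\begin{align}\label{eq:u}
Du=\zeta D\phi,\qquad\|u\|_{B^*}+\|r^\epsilon\nabla'u\|\le C
\end{align}
uniformly in $s$. For $R\ge2s$ put
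\begin{align*}
\Theta=\chi(r-R+1),\qquad
Y^2=\int|\Theta'|\,\|\sqrt b\,u\|_r^2\,\dd r.
\end{align*}
Note that $|\Theta'|\,\dd r$ is a probability measure on $[R,R+1]$. We
apply \eqref{eq:form} to $\phi$ and $v=\Theta\zeta u$. Since
$\inp{bv,D\phi}=\inp{\Theta bu,Du}$, it reads
\begin{align}\label{eq:green}
2\ii\inp{\Theta bu,Du}=\inp{NDv,D\phi}+\inp{\nabla'v,\nabla'\phi}
+\inp{v,Q\phi}-2\inp{v,\psi}.
\end{align}
On the left, \eqref{eq:amp} and \eqref{eq:dyadic} give
\begin{align*}
2\Re\inp{\Theta bu,Du}=Y^2-\inp{\Theta b\mu u,u}=Y^2+O(s^{-2\epsilon}).
\end{align*}
On the right, $Dv=\Theta\zeta^2D\phi+\Theta\zeta'u+\Theta'u$ has norm at
most $C(s^{-\epsilon}+Y)$, so the first term is bounded by
$Cs^{-\epsilon}(s^{-\epsilon}+Y)$. The next two terms are
$O(s^{-2\epsilon})$ by \eqref{eq:apriori}, \eqref{eq:u} and
\eqref{eq:dyadic}. The last is $O(s^{-\beta})$, and $\beta>2\epsilon$.
Thus $Y^2\le Cs^{-\epsilon}(s^{-\epsilon}+Y)$, which means
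$Y\le Cs^{-\epsilon}$. By \eqref{eq:amp} and \eqref{eq:apriori} it follows
that
\begin{align*}
\|[u](R)\|_\vG\le CY+\int_R^{R+1}\|[D\phi]\|_\vG\,\dd r\le Cs^{-\epsilon}.
\end{align*}
In other words
\begin{align*}
\Bigl\|[\phi](R)-\int_s^{2s}\zeta'[\phi]\,\dd r\Bigr\|_\vG
\le Cs^{-\epsilon}\quad\text{for all }R\ge2s.
\end{align*}
The integral is bounded and independent of $R$, so $[\phi](R)$ is bounded
and converges as $R\to\infty$. Since $\xi^+=m^{1/2}[\phi]$, the function
$\xi^+$ has the same limit, and the choice $s=R/2$ shows
\begin{align}\label{eq:rate}
\|\xi^+(R)-F^+(\lambda)\psi\|_\vG\le CR^{-\epsilon};\qquad
R>2r_1,\ \lambda\in I.
\end{align}

\step{II} Take the imaginary part of
$\fh(\Theta\phi,\phi)=2\inp{\Theta\phi,\psi}$ and insert
$\nabla^r=ND-N\theta$. This gives
\begin{align*}
2\Im\inp{\psi,\Theta\phi}=\Im\inp{|\Theta'|\phi,\nabla^r\phi}
=\int|\Theta'|\Bigl(\|\xi^+(r)\|_\vG^2+\Im\inp{\phi,ND\phi}_r\Bigr)\dd r.
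\end{align*}
Letting $R\to\infty$ we obtain \eqref{eq:norm} from \eqref{eq:rate} and
\eqref{eq:apriori}. Hence $F^+(\lambda)$ extends to $B$, with a norm
bounded on $I$.

By \eqref{eq:avg} the averages in \eqref{eq:Favg} are bounded by
$C\|\psi\|_B$ uniformly in $R$ and $\lambda\in I$. Each of them is
continuous in $\lambda$ for $\psi\in\vH_{1+}$, by
Theorem~\ref{thm:input}\,\ref{it:lap} and dominated convergence. So
\eqref{eq:rate} proves the uniform convergence in \eqref{eq:Favg} and the
continuity of the limit for $\psi\in\vH_{1+}$. Both extend to $\psi\in B$
by density.\qed

\subsection{Outgoing solutions of a damped equation}

\begin{proposition}\label{prop:dense}
For every $\lambda\in\vI$ the spaces $F^\pm(\lambda)B$ are dense in $\vG$.
\end{proposition}

\begin{proof}
The vectors $\xi_0=\int_{r_1}^\infty[f_0]\,\dd r$ with
$f_0\in C_\cc^1(\Omega)$ form a dense subspace of $\vG$. Indeed, if $\xi$ is
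orthogonal to all of them, then $\overline{\xi(y)}w(r,y)=0$ almost
everywhere in $\Omega$, and so $\xi=0$. We fix $f_0$ and approximate
$\xi_0$ by elements of $F^+(\lambda)B$. Let $s>r_1$ be so large that
$\supp f_0\subseteq\{r<s\}$.

\step{I} Set $\fh_K(v,u)=\fh(v,u)+K\inp{v,Du}$. We claim that there are
$K,c_1>0$, independent of $f_0$ and $s$, such that for all
$f\in C_\cc^1(E_s)$
\begin{align}\label{eq:coercive}
\Re\fh_K(r^{2\beta}bf,u)\ge\|r^\beta f\|^2
+c_1\|r^\epsilon\nabla'u\|^2-C_0;\qquad u=G(f_0+f).
\end{align}
Here and below $C_0$ denotes constants that depend on $f_0$ but not on $s$
or $f$, and that vanish if $f_0=0$.

Put $v=r^{2\beta}bf$. On its support $Du=f$. We estimate the four terms of
\eqref{eq:form}. For the first, the boundedness of $\theta$ and $\nabla^rb$
gives $NDv=r^{2\beta}b\nabla^rf+O(r^{2\beta})f$, and an integration by parts
yields
\begin{align*}
\Re\inp{NDv,f}\ge\tfrac12\int_Mr^{2\beta}b\,\nabla^r|f|^2
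-C\|r^\beta f\|^2\ge-C\|r^\beta f\|^2.
\end{align*}
The second term, $-2\ii\inp{bv,f}$, is purely imaginary. For the third we
apply \eqref{eq:energy} to $f_0+f$. We have $u=Gf_0$ near $\supp f_0$ and
$\|f\|_B\le C\|r^\beta f\|$. Using also $|\nabla'b|\le C/r$ we get
\begin{align*}
\Re\inp{\nabla'v,\nabla'u}
&\ge\Re\inp{r^{2\beta}b\nabla'f,\nabla'u}
-C\|r^\beta f\|\,\|r^\epsilon\nabla'u\|\\
&\ge\tfrac c2\|r^\epsilon\nabla'u\|^2-C\|r^\beta f\|^2-C_0.
\end{align*}
For the fourth, \eqref{eq:dyadic} and \eqref{eq:Gbound} give
\begin{align*}
|\inp{v,Qu}|\le C\|r^\beta f\|\,\|r^{-\beta}u\|\le C\|r^\beta f\|^2+C_0.
\end{align*}
Finally $K\inp{v,Du}\ge K(\inf_\Omega b)\|r^\beta f\|^2$. So
\eqref{eq:coercive} holds for large $K$.

\step{II} For a finite dimensional subspace $X\subseteq C_\cc^1(E_s)$
consider the square linear system
\begin{align}\label{eq:galerkin}
\fh_K\bigl(r^{2\beta}bh,G(f_0+f_X)\bigr)=0\quad\text{for all }h\in X
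\end{align}
for the unknown $f_X\in X$. Taking $h=f_X$ we see from \eqref{eq:coercive}
that any solution obeys
\begin{align}\label{eq:unif}
\|r^\beta f_X\|^2+c_1\|r^\epsilon\nabla'u_X\|^2\le C_0;\qquad
u_X=G(f_0+f_X).
\end{align}
In particular the homogeneous system, where $f_0=0$, has only the zero
solution. Hence \eqref{eq:galerkin} is solvable.

Direct the subspaces $X$ by inclusion. Along a subnet $f_X$ converges weakly
in $\vH_\beta$ to some $f$, which vanishes outside $E_s$ and satisfies
$\|r^\beta f\|^2\le C_0$. Let $u=G(f_0+f)\in B^*$. By \eqref{eq:Gbound}
the functions $\chi_nu_X$ converge to $\chi_nu$ weakly in $\vH$. They are
bounded in $\vH^1$ by \eqref{eq:unif} and
$\partial_ru_X=f_0+f_X-\theta u_X$, so they converge weakly in $\vH^1$ too.
Thus $u\in\vN$ and $Du=f_0+f$. Every $v\in C_\cc^1(E_s)$ has the form
$r^{2\beta}bh$ with $h$ eventually in $X$, whence $\fh_K(v,u)=0$. We have
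solved
\begin{align*}
2(H-\lambda)u=-Kf\quad\text{in }E_s.
\end{align*}

\step{III} Let $\zeta=1-\chi(r/(2s))$. Then $\zeta u\in\vN\cap B^*$, and
\begin{align*}
\psi:=(H-\lambda)\zeta u
&=-\tfrac12K\zeta f-\zeta'\nabla^ru-\tfrac12(\Delta\zeta)u\in B,\\
(A-a)\zeta u&=-\ii N(\zeta f+\zeta'u)\in\vH\subseteq B_0^*.
\end{align*}
By Theorem~\ref{thm:input}\,\ref{it:som} we have
$\zeta u=R(\lambda+\ii0)\psi$. So \eqref{eq:Favg} gives
\begin{align*}
F^+(\lambda)\psi=\lim_{r\to\infty}[u](r)=\xi_0+\int_s^\infty[f]\,\dd r.
\end{align*}
By \eqref{eq:dyadic} the last integral has norm at most
$CC_0^{1/2}s^{-\epsilon}$, which tends to zero as $s\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unitary}}\label{subsec:unitary}

By Stone's formula and \eqref{eq:norm} the spectral measure of
$\psi\in\vH_{1+}$ has the density
$(2\pi)^{-1}\|F^+(\lambda)\psi\|_\vG^2$ on $\vI$. Hence the map
$\psi\mapsto F^+(\cdot)\psi$ extends from $B$ to a contraction
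$F\colon\vH\to\widetilde\vH_\vI$, and $F^*1_JF=P_H(J)$ for all Borel sets
$J\subseteq\vI$. In particular $F$ is isometric on $\vH_\vI$ and vanishes
on its orthogonal complement. Expanding the square we find
$\|1_JF\psi-FP_H(J)\psi\|^2=0$, that is
\begin{align}\label{eq:intertwine}
1_JF=FP_H(J).
\end{align}

Let $\xi\in\widetilde\vH_\vI$ be orthogonal to the range of $F$. By
\eqref{eq:intertwine},
$\int_J\inp{\xi(\lambda),F^+(\lambda)\psi}_\vG\,\dd\lambda=0$ for all $J$
and all $\psi\in B$. Letting $\psi$ run through a countable dense subset of
$B$ we see that $\xi(\lambda)\perp F^+(\lambda)B$ for almost every
$\lambda$. So $\xi=0$ by Proposition~\ref{prop:dense}. Thus the restriction
$F^+$ of $F$ to $\vH_\vI$ is unitary, and \eqref{eq:intertwine} gives
$F^+H_\vI=M_\lambda F^+$.

The uniqueness of the extension is the standard fact that $B\cap\vH_\vI$ is
dense in $\vH_\vI$. To see it, put $\varrho_n=r/(1+r/n)$. The commutators
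$[H,\varrho_n]=-\varrho_n'\nabla^r-\frac12\Delta\varrho_n$ are uniformly
bounded from $\vH^1$ to $\vH$. So
$\|[R(z),\varrho_n]\|\le C|\Im z|^{-2}$ for bounded non-real $z$. By the
Helffer--Sj\"ostrand formula $[\varphi(H),\varrho_n]$ is then bounded
uniformly in $n$ for each $\varphi\in C_\cc^\infty(\vI)$. Hence
$\varphi(H)\vH_1\subseteq\vH_1\cap\vH_\vI\subseteq B\cap\vH_\vI$, and the
density follows.\qed

\subsection{Scattering matrix and generalized eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
By \eqref{eq:norm} and Proposition~\ref{prop:dense} the assignment
$F^-(\lambda)\psi\mapsto F^+(\lambda)\psi$ extends uniquely to a unitary
operator $S(\lambda)$. It is strongly continuous, because for $\psi\in B$
\begin{align*}
\bigl\|\bigl(S(\lambda')-S(\lambda)\bigr)F^-(\lambda)\psi\bigr\|_\vG
\le\sum_\pm\|F^\pm(\lambda')\psi-F^\pm(\lambda)\psi\|_\vG.
\end{align*}

\step{I} For $\psi\in B$ put $\phi_\pm=R(\lambda\pm\ii0)\psi$ and consider
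the triple
\begin{align}\label{eq:triple}
\phi=\phi_+-\phi_-=2\pi\ii\,\delta(H-\lambda)\psi\in\vE_\lambda,\qquad
\xi_\pm=F^\pm(\lambda)\psi.
\end{align}
We have
\begin{align}\label{eq:resasymp}
\phi_\pm-\phi^\pm[F^\pm(\lambda)\psi]\in B_0^*,
\end{align}
by \eqref{eq:F} if $\psi\in\vH_{1+}$, and by continuity in general. So the
triple satisfies \eqref{eq:wkb}. Polarizing \eqref{eq:norm} we get
$F^\pm(\lambda)^*F^\pm(\lambda)=2\pi\delta(H-\lambda)$, and hence
\eqref{eq:corr}. Since $k\to0$ as $r\to\infty$,
Theorem~\ref{thm:input}\,\ref{it:som} gives $(A\mp b)\phi_\pm\in B_0^*$.
Thus $(A\pm b)\phi-2b\phi_\pm\in B_0^*$, and \eqref{eq:corr2} follows from
\eqref{eq:Favg} and \eqref{eq:avg}.

\step{II} For arbitrary $\xi_\pm\in\vG$ we have
\begin{align}\label{eq:orth}
\lim_{R\to\infty}\avg
\bigl\|\sqrt b\,\bigl(\phi^+[\xi_+]-\phi^-[\xi_-]\bigr)\bigr\|_r^2\,\dd r
=\|\xi_+\|_\vG^2+\|\xi_-\|_\vG^2.
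\end{align}
Indeed, each ray $y\in S$ eventually lies in $\Omega$, where $\tilde b$ is
bounded below by a positive constant and $\partial_r\tilde b\to0$. An
integration by parts shows that the mean of
$\exp(2\ii\int_{r_0}^r\tilde b(t,y)\,\dd t)$ over $R<r<2R$ tends to zero. So
\eqref{eq:orth} follows by dominated convergence on $S$.

For the triples \eqref{eq:triple} this proves \eqref{eq:corr3}. In
particular
\begin{align}\label{eq:below}
\|\xi\|_\vG\le C\|F^\pm(\lambda)^*\xi\|_{B^*}
\end{align}
for $\xi\in F^\pm(\lambda)B$, and by Proposition~\ref{prop:dense} for all
$\xi\in\vG$. An operator between Banach spaces whose adjoint is bounded
below is surjective, so $F^\pm(\lambda)B=\vG$.

\step{III} We show that every $\phi\in\vE_\lambda$ occurs in
\eqref{eq:triple}. Suppose first that $u\in\vN$ and
$(H-\lambda)u=\psi\in B$. For a real cutoff $\zeta$ depending on $r$ we have
\begin{align*}
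\|\dd(\zeta u)\|^2=2\Re\inp{\zeta^2u,\psi+(\lambda-V)u}+\|u\,\dd\zeta\|^2.
\end{align*}
With cutoffs to dyadic annuli this shows that $u\in B^*$ implies
$\nabla^ru\in B^*$, and that $u\in B_0^*$ implies $\nabla^ru\in B_0^*$.

Now let $\phi\in\vE_\lambda$, and let $\psi\in B$ satisfy
$F^+(\lambda)\psi=0$. By \eqref{eq:resasymp} the function
$u=R(\lambda+\ii0)\psi$ lies in $B_0^*$. Hence, as $n\to\infty$,
\begin{align*}
2\inp{\chi_n\phi,\psi}=\fh(\chi_n\phi,u)-\overline{\fh(\chi_nu,\phi)}
=\inp{\chi_n'\phi,\nabla^ru}-\inp{\nabla^r\phi,\chi_n'u}\to0.
\end{align*}
So the functional $\inp{\phi,\cdot}$ on $B$ vanishes on the kernel of the
surjection $F^+(\lambda)$. By the open mapping theorem it factors
continuously through $\vG$. This means
$\phi\in F^+(\lambda)^*\vG=\delta(H-\lambda)B$, and \ref{it:4} is proved.

\step{IV} Suppose that $\phi\in\vE_\lambda$ and $\xi_\pm\in\vG$ satisfy
\eqref{eq:wkb}. Write $\phi=2\pi\ii\,\delta(H-\lambda)\psi$ with
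$\psi\in B$. By Step~I
\begin{align*}
\phi^+[\xi_+-F^+(\lambda)\psi]-\phi^-[\xi_--F^-(\lambda)\psi]\in B_0^*,
\end{align*}
and \eqref{eq:orth} gives $\xi_\pm=F^\pm(\lambda)\psi$. The solutions of
\eqref{eq:wkb} are therefore exactly the triples \eqref{eq:triple}, which
proves \ref{it:2} and \eqref{eq:corr3}. By \ref{it:4} each entry of a triple
can be prescribed. By \eqref{eq:corr} and \eqref{eq:corr3} all entries
vanish if one does. This proves \ref{it:1}. Finally
$F^\pm(\lambda)^*\vG=\vE_\lambda$ by \ref{it:1} and \eqref{eq:corr}, and
\eqref{eq:below} completes the proof of \ref{it:3}.
\end{proof}

\end{document}
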